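\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Closed-form exchange term and one-loop form factors\\
in $e^-e^-\to e^-e^-H^*\to e^-e^-VV$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the on-shell and off-shell Higgs line shape in $e^-e^-\to e^-e^-VV$, with $VV=\gamma\gamma,Z\gamma,ZZ$. The identical final electrons give a non-planar exchange term. At Born level we integrate it over the whole phase space in closed form, for all values of the collision energy, the Higgs virtuality and the $Z$ mass. The result consists of five iterated integrals of weight three. At high energy it reduces to $\frac23\ln^3(s/M_Z^2)$ plus two trilogarithms. We also include one-loop vertex and self-energy corrections in the production process. Their contribution, exchange included, is an exact two-fold integral with elementary kernels.
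\end{abstract}

\section{Introduction}

Since the observation of the Higgs boson~\cite{LHC}, its off-shell production has become a way to test its couplings away from the pole, both at the LHC and at lepton colliders~\cite{offshell}. With two leptons of the same charge there is no annihilation channel, and the leading production mechanism is $ZZ$ fusion~\cite{Hikasa,Barger,Hamada}. Nguyen, Tran and Phan~\cite{NTP} computed the distribution of the boson-pair mass in $e^-e^-\to e^-e^-H^*\to e^-e^-VV$. They combined one-loop decay rates with the Born production cross section of Ref.~\cite{Hikasa}. For $H^*\to ZZ$ they found corrections of $7$--$8.4\%$ in 't~Hooft--Feynman gauge~\cite{PTN}.

On the theoretical side, the \emph{direct} term of vector-boson fusion is well understood. The Higgs momentum distribution is given in Ref.~\cite{AMP}, and a two-fold integral for the total rate in Ref.~\cite{KKZ}. For identical fermions there is also an \emph{exchange} term, the interference of the $t$- and $u$-channel diagrams. It lies outside the structure-function approach~\cite{HVW}, and it has been included by numerical phase-space integration~\cite{Barger,Hamada,AS,CDD}. Complete one-loop results for the related processes $e^+e^-\to e^+e^-H$~\cite{Boudjema} and $qq\to qqH$~\cite{CDD} are also numerical. We know of no closed form for the integrated exchange term.

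Here we obtain three results.
\begin{enumerate}
\item The Born exchange term is given in closed form for all masses and energies, Eq.~(\ref{closed}).
\item Its high-energy limit is given including the constant term, Eq.~(\ref{high}).
\item The line shape of Ref.~\cite{NTP} is extended to one-loop form factors in the production process, for any beam helicities. The exchange contribution to this correction reduces to two elementary kernels, Eqs.~(\ref{master}), (\ref{e1}) and (\ref{e2}).
\end{enumerate}
The direct terms are included to make the formulas complete, and we claim no novelty for them. We use three established ideas: boson virtualities as the last integration variables~\cite{Budnev}, propagators as phase-space coordinates~\cite{Baikov}, and integration in an order that keeps the denominators linear~\cite{Brown}.

Section 2 contains the decay rates, the production cross section and its limits. Section 3 gives our conclusions. The longer derivations are in three appendices.

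\section{Calculations}

We write $M=M_{VV}$ for the Higgs virtuality. Electrons are massless, no cuts are applied, and the $Z$ width is neglected in the spacelike propagators. Only diagrams with an $s$-channel Higgs boson are considered, as in Ref.~\cite{NTP}.

\paragraph{Decay rates and line shape.}
The amplitude for $H^*\to V_1(k_1)V_2(k_2)$ is
\begin{equation}
\mathcal A_{H^*\to VV}=\big[F_{00}\,g^{\mu\nu}+F_{21}\,k_2^\mu k_1^\nu\big]
\varepsilon^*_\mu(k_1)\varepsilon^*_\nu(k_2).
\end{equation}
In the Higgs rest frame the two transverse helicity amplitudes have modulus $|F_{00}|$. A longitudinal amplitude exists only for $ZZ$. With the K\"all\'en function $\lambda=\lambda(M^2,M_{V_1}^2,M_{V_2}^2)$,
\begin{equation}\label{width}
\Gamma_{H^*\to VV}=\frac{\sqrt\lambda}{16\pi(1+\delta_{V_1V_2})M^3}
\Bigg\{2|F_{00}|^2+\delta_{V_1Z}\delta_{V_2Z}
\Big|\frac{M^2-2M_Z^2}{2M_Z^2}F_{00}+\frac{\lambda}{4M_Z^2}F_{21}\Big|^2\Bigg\}.
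\end{equation}
This standard form should replace the $\gamma\gamma$ rate printed in Ref.~\cite{NTP}. That expression is proportional to $4|F_{00}|^2-M^4|F_{21}|^2$, which vanishes when the Ward identity $F_{00}=-M^2F_{21}/2$ holds.

A scalar carries no spin correlation, so for beam helicities $h_1,h_2$
\begin{equation}\label{shape}
\frac{d\sigma_{h_1h_2}^{VV}}{dM}=\frac{2M^2}{\pi}\,|\Delta_H(M^2)|^2\,
\Gamma_{H^*\to VV}(M)\,\sigma_{h_1h_2}(s,M).
\end{equation}
Here $\Delta_H$ is the Higgs propagator and $\sigma_{h_1h_2}$ is the cross section for producing a scalar of mass $M$. We now compute the latter.

\paragraph{Phase space.}
For $e^-(p_1)e^-(p_2)\to e^-(p_3)e^-(p_4)H^*$ we define $\kappa=M^2/s$, $r=M_Z^2/s$ and
\begin{equation}
x_1=\frac{2p_1p_3}{s},\quad x_2=\frac{2p_2p_4}{s},\quad
y_1=\frac{2p_1p_4}{s},\quad y_2=\frac{2p_2p_3}{s},\quad \hat s=\frac{2p_3p_4}{s}.
\end{equation}
We also use
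\begin{gather}
a=\kappa+x_1+x_2,\qquad b=x_1x_2,\qquad K=1-a+b,\qquad
t_\pm=\tfrac12\big(a\pm\sqrt{a^2-4b}\big),\nonumber\\
D(x)=x+r,\qquad \Phi_x=\frac1{D(x_1)D(x_2)},\qquad \Phi_y=\frac1{D(y_1)D(y_2)}.
\end{gather}
Momentum conservation gives $\hat s=a-1+y_1+y_2$. If $\phi$ is the azimuthal angle between the final electrons, then
\begin{equation}
W\equiv x_1x_2+y_1y_2-\hat s=K-y_1-y_2+y_1y_2=2\sqrt{x_1x_2y_1y_2}\,\cos\phi .
\end{equation}
We have $d^3p_3/2E_3=(s/4)\,dx_1dy_2\,d\phi_3$, and likewise for $p_4$. Using the Higgs mass-shell condition to integrate over $\phi$, we obtain
\begin{equation}\label{measure}
d\Phi_3=\frac{s\,d\omega}{128\pi^3},\qquad
d\omega=\frac{dx_1dx_2dy_1dy_2}{\pi\sqrt G},\qquad G=4x_1x_2y_1y_2-W^2 .
\end{equation}

Put $t=1-y_2$. As a polynomial in $y_1$, $G$ has leading coefficient $-t^2$ and discriminant $16by_2(t-t_+)(t-t_-)$. Since $t-x_1=(p_1+p_2-p_3)^2/s>0$ and $t_-\le x_1$, the physical region is
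\begin{equation}
0\le x_{1,2}\le1,\qquad K\ge0,\qquad t_+\le t\le1,
\end{equation}
with $y_1$ between the two roots of $G$. The integrals between these roots are
\begin{equation}\label{y1int}
\int\frac{dy_1}{\pi\sqrt G}\Big\{1,\;W,\;\frac1{D(y_1)}\Big\}
=\Big\{\frac1t,\;-\frac{2by_2}{t^2},\;\frac1{\sqrt R}\Big\},
\end{equation}
where $R=(K-y_2+rt)^2+4rby_2$.

We write $\langle g\rangle=\int dy_1dy_2\,g/(\pi\sqrt G)$. This average is symmetric under $y_1\leftrightarrow y_2$. Define
\begin{equation}
\eta=\frac{1-t_+}{t_+},\qquad K_r=K+2r+r^2,\qquad \Lambda=\sqrt{K_r^2-4r^2b}.
\end{equation}
Only three logarithms occur:
\begin{gather}
\ell_0=\langle1\rangle=-\ln t_+,\qquad
\ell_1=\Big\langle\frac1{D(y_2)}\Big\rangle=\frac1{1+r}\ln\frac{1+r-t_+}{r\,t_+},\nonumber\\
\ell_2=\langle\Phi_y\rangle=\int_0^\eta\frac{dx}{r^2+K_rx+bx^2}
=\frac1\Lambda\ln\frac{2r^2+\eta(K_r+\Lambda)}{2r^2+\eta(K_r-\Lambda)} .\label{logs}
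\end{gather}
The first two follow at once from Eq.~(\ref{y1int}). The third is derived in Appendix A.

\paragraph{One-loop form factors in the production.}
Let $q_1=p_1-p_3$ and $q_2=p_2-p_4$, and let $j_1,j_2$ be the conserved electron currents. In the usual tensor basis~\cite{Hankele}, the $t$-channel amplitude is
\begin{equation}\label{amp}
\mathcal A_t=\frac{g_Z^3M_Zg_{h_1}g_{h_2}}{s^2}\,\Phi_x\,j_{1\mu}j_{2\nu}
\Big[(1+f_1)g^{\mu\nu}+\frac{f_2}{s}\big(q_2^\mu q_1^\nu-q_1q_2\,g^{\mu\nu}\big)\Big].
\end{equation}
The couplings are $g_Z^2=4\sqrt2G_FM_Z^2$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$.

The form factors $f_{1,2}$ are complex functions of $x_1,x_2$, and they may depend on $M$ and on the helicities. They contain the $ZZ$ and $\gamma Z$ self-energies, the $HZZ$, $HZ\gamma$ and $H\gamma\gamma$ vertices, and the weak corrections to the $Zee$ vertex. For example, the renormalized one-loop $HZZ$ form factors of Ref.~\cite{PTN} (see also Ref.~\cite{Kniehl}) are normalized to the Born vertex, and they give $f_1=F_{00}+q_1q_2F_{21}$ and $f_2=sF_{21}$. The derivation below does not use the form of $f_{1,2}$.

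The spinor algebra is done in Appendix A. With
\begin{equation}
\sigma_0=\frac{g_Z^6M_Z^2}{64\pi^3s^2}=\frac{2\sqrt2\,G_F^3M_Z^8}{\pi^3s^2},
\end{equation}
the cross sections to first order in $f_{1,2}$ are
\begin{align}
\sigma_{hh}&=\sigma_0g_h^4\int d\omega\,\Phi_x(\Phi_x+\Phi_y)
\Big[\hat s\,(1+2\,\mathrm{Re}f_1)+\tfrac12(a+y_1+y_2)(W-2b)\,\mathrm{Re}f_2\Big],\nonumber\\
\sigma_{LR}&=\sigma_0g_L^2g_R^2\int d\omega\,\Phi_x^2
\Big[y_1y_2(1+2\,\mathrm{Re}f_1)+\tfrac12(y_1+y_2)W\,\mathrm{Re}f_2\Big].\label{fourfold}
\end{align}
The exchange term is the part containing $\Phi_x\Phi_y$.

The form factors do not depend on $y_1,y_2$, so these two integrations can be done once and for all. We use $y_1\leftrightarrow y_2$ symmetry and the identities
\begin{align}
\hat s&=D(y_1)+D(y_2)-(1-a+2r),\nonumber\\
W&=\Phi_y^{-1}-(1+r)\big[D(y_1)+D(y_2)\big]+K_r .\label{ident}
\end{align}
By Eq.~(\ref{y1int}), integrating $W-2b$ over $y_1$ gives $-2b/t^2$. Every average is therefore a multiple of $\ell_2$ plus the integral of a rational function of $t$. For instance,
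\[
\Big\langle\frac{W-2b}{D(y_2)}\Big\rangle=-2b\int_{t_+}^1\frac{dt}{t^2(1+r-t)}=-\frac{2b(\eta+\ell_1)}{1+r}.
\]
The result is
\begin{align}
\sigma_{h_1h_2}=\sigma_0g_{h_1}^2g_{h_2}^2\int_{K\ge0}dx_1dx_2\,\Phi_x
\Big\{&(1+2\,\mathrm{Re}f_1)\big(\Phi_xd_1^\pm+\delta_{h_1h_2}e_1\big)\nonumber\\
&+\mathrm{Re}f_2\,\big(\Phi_xd_2^\pm+\delta_{h_1h_2}e_2\big)\Big\},\label{master}
\end{align}
with the upper sign for equal helicities. The direct kernels are
\begin{align}
d_1^+&=(1+a)\ell_0-2(1-t_+),& d_2^+&=b\big[2\ell_0-(2+a)\eta\big],\nonumber\\
d_1^-&=(1+t_-)\big[(1+t_+)\ell_0-2(1-t_+)\big],& d_2^-&=2b\big[2\ell_0-(1+t_+)\eta\big].
\end{align}
The exchange kernels are
\begin{align}
e_1&=2\ell_1-(1-a+2r)\,\ell_2,\label{e1}\\
e_2&=\Big(\frac a2-r\Big)\Big[\ell_0-2(1+r)\ell_1+(K_r-2b)\ell_2\Big]-\frac{2b(\eta+\ell_1)}{1+r}.\label{e2}
\end{align}
Equations~(\ref{width}), (\ref{shape}) and (\ref{master}) give the line shape with one-loop form factors in both production and decay.

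There are two analytic checks. First, at $b=0$ one has $K_r\ell_2=2(1+r)\ell_1-\ell_0$, so that $e_2$ vanishes together with $d_2^\pm$. This is required because $j_1\propto q_1$ at $x_1=0$, and it makes photon poles in $f_2$ integrable. Second, for $r\to0$ at fixed $\kappa$ the factor $r^2\Phi_x^2$ concentrates at $x_1=x_2=0$. There $d_1^\pm=(1+\kappa)\ln(1/\kappa)-2(1-\kappa)$, which is the known asymptotic form of the fusion cross section~\cite{KKZ}.

\paragraph{The Born exchange term in closed form.}
At Born level $\sigma_{hh}=\sigma_0g_h^4(I_{\rm d}+I_{\rm ex})$, where
\begin{equation}
I_{\rm d}=\int d\omega\,\hat s\,\Phi_x^2,\qquad I_{\rm ex}=\int d\omega\,\hat s\,\Phi_x\Phi_y .
\end{equation}
Define
\begin{equation}
E=1-\kappa+2r,\qquad A=E+2r,\qquad C=A+4r^2 .
\end{equation}
The sum of the four denominators $D(x_i)$, $D(y_i)$ equals $\hat s+A$. The exchanges $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$ permute these denominators transitively. Hence
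\begin{equation}\label{split}
I_{\rm ex}=4J_3-AJ_4,\qquad J_3=\int d\omega\,\frac{\Phi_x}{D(y_2)},\qquad J_4=\int d\omega\,\Phi_x\Phi_y .
\end{equation}

For rational functions $R_i(X)$ we introduce the iterated integral
\begin{equation}\label{bracket}
[R_1|R_2|R_3]=\int_\kappa^1\ln\frac{R_1(X)}{R_1(\kappa)}\;\ln\frac{R_3(1)}{R_3(X)}\;d\ln R_2(X).
\end{equation}
We need the functions
\begin{align}
\alpha_\pm&=EX\pm(X-\kappa),&\beta_\pm&=(1\mp X)(X\pm\kappa)+2rX,\nonumber\\
Z_\pm&=4r^2+(A\pm E)(1-X),& V_\pm&=(1\mp X)\big[(1+A)X\pm\kappa\big],\nonumber\\
N_0&=(X+r)^2-\kappa X,& V_0&=\kappa(1-X^2)+4rX^2,\nonumber\\
\Omega_0&=\frac{X}{1+r-X},&\Omega&=\frac{\sqrt C+\sqrt A\,X}{\sqrt C-\sqrt A\,X}.\label{letters}
\end{align}
The integrals $J_3$ and $J_4$ are evaluated in Appendix B. For all $0<\kappa<1$ and $r>0$ we find
\begin{align}
I_{\rm ex}={}&\frac4{1+r}\Bigg\{2\Big[X+r-\kappa\,\Big|\,\frac{N_0}{X+r}\,\Big|\,\Omega_0\Big]
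+\Big[X\,\Big|\,\frac{N_0}{(X+r)^2}\,\Big|\,\Omega_0\Big]\Bigg\}\nonumber\\
&-2\sqrt{\frac AC}\,\Bigg\{\Big[\frac{\alpha_+}{\alpha_-}\,\Big|\,\frac{Z_+}{Z_-}\,\Big|\,\Omega\Big]
+\Big[\frac{\alpha_+\beta_-}{X^2Z_-}\,\Big|\,\frac{V_-}{V_0}\,\Big|\,\Omega\Big]
+\Big[\frac{X^2Z_+}{\alpha_-\beta_+}\,\Big|\,\frac{V_0}{V_+}\,\Big|\,\Omega\Big]\Bigg\}.\label{closed}
\end{align}
This is our main result. All functions in Eq.~(\ref{letters}) are positive on $[\kappa,1]$, except that $V_+(1)=0$. The resulting pole is cancelled by the second logarithm in Eq.~(\ref{bracket}). Each bracket is thus real and finite, and the same formula holds below and above $M=2M_Z$.

All polynomials in Eq.~(\ref{letters}) have degree at most two, so their roots are explicit. If $R_i\propto\prod_c(X-c)^{n_i(c)}$, then
\begin{equation}
[R_1|R_2|R_3]=\sum_{c_1,c_2,c_3}n_1(c_1)\,n_2(c_2)\,n_3(c_3)\;
\mathcal G(c_3-\kappa,c_2-\kappa,c_1-\kappa;1-\kappa).
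\end{equation}
Here $\mathcal G(c,\dots;x)=\int_0^x\mathcal G(\dots;x')\,dx'/(x'-c)$, with $\mathcal G(;x)=1$, is the Goncharov polylogarithm~\cite{Goncharov}. At weight three it reduces to $\ln$, $\mathrm{Li}_2$ and $\mathrm{Li}_3$~\cite{FTW}.

\paragraph{Size of the exchange term.}
For $s\to\infty$ at fixed $M$ and $M_Z$, Appendix C gives
\begin{equation}\label{high}
I_{\rm ex}=\frac23\ln^3\frac s{M_Z^2}+4\,\mathrm{Li}_3(\zeta)+4\,\mathrm{Li}_3(1/\zeta)+o(1),
\qquad \zeta+\frac1\zeta=2-\frac{M^2}{M_Z^2}.
\end{equation}
Double and single logarithms are absent, and $M$ enters only through the constant. For $M\le2M_Z$ this constant is $8\sum_{n\ge1}\cos(n\vartheta)/n^3$, with $M=2M_Z\sin(\vartheta/2)$. Since $I_{\rm d}\simeq r^{-2}\ln(1/r)$, the exchange fraction decreases as $\frac23(M_Z^2/s)^2\ln^2(s/M_Z^2)$.

The exchange term is much larger in the off-shell tail at moderate energy. By symmetry,
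\begin{equation}\label{diff}
I_{\rm d}-I_{\rm ex}=\frac12\int d\omega\,\hat s\,(\Phi_x-\Phi_y)^2,
\end{equation}
so $0<I_{\rm ex}<I_{\rm d}$. Let $\delta=1-\kappa\to0$ at fixed $r$. Then $d\omega$ becomes uniform in $\phi$ and on the simplex $x_1+x_2+y_1+y_2=\delta$, and $\hat s$ averages to $x_1x_2+y_1y_2$. With this weight the mean of $(x_1+x_2-y_1-y_2)^2$ is $5\delta^2/21$. Hence
\begin{equation}
I_{\rm ex}=\frac{\delta^5}{60r^4}\big[1+O(\delta)\big],\qquad
\frac{I_{\rm ex}}{I_{\rm d}}=1-\frac5{42}\Big(\frac{s-M^2}{M_Z^2}\Big)^2+O(\delta^3).
\end{equation}
The exchange term therefore doubles the equal-helicity line shape at its endpoint.

Away from the endpoint, $K\ge0$ implies $r^2\le\Phi_x^{-1}\le(r+1-\sqrt\kappa)^2$, and the same holds for $\Phi_y$. So $1/B\le\Phi_x/\Phi_y\le B$, and
\begin{equation}
\frac{I_{\rm ex}}{I_{\rm d}}\ge\frac{2B}{1+B^2},\qquad
B=\Big(1+\frac{\sqrt s\,(\sqrt s-M)}{M_Z^2}\Big)^2 .
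\end{equation}
Take $\sqrt s=350$~GeV, one of the energies of Ref.~\cite{NTP}. Even this crude bound gives more than $7\%$ for $M\ge250$~GeV and more than $20\%$ for $M\ge300$~GeV. For equal helicities in this region, the exchange term is comparable to or larger than the one-loop decay correction of Ref.~\cite{PTN}.

\section{Conclusions}

We have integrated the Born exchange term of $e^-e^-\to e^-e^-H^*$ in closed form and derived its high-energy and endpoint limits. We have also reduced the vertex and self-energy corrections to the production, exchange included, to a two-fold integral with elementary kernels. The formulas apply to all three channels $VV=\gamma\gamma,Z\gamma,ZZ$. They hold for $\mu^+\mu^+$ collisions as well, after reversing the helicities and neglecting the muon mass.

Equation~(\ref{master}) contains all closed-fermion-loop corrections to the production at one loop, and these form a gauge-independent set. It is not a complete $O(\alpha)$ prediction, because boxes, pentagons, photonic corrections and non-resonant diagrams are left out. In particular, the bosonic parts of off-shell form factors remain gauge dependent~\cite{PP}, as they are in Ref.~\cite{NTP}. The kernels and Eqs.~(\ref{closed}) and (\ref{high}) do not depend on these form factors. We have not evaluated the one-loop line shape numerically.

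\section*{Appendix A: Spinor algebra and the logarithm $\ell_2$}

Set $s=1$, $\langle12\rangle=[21]=1$ and $[ij]=\langle ji\rangle^*$. Expand $|3\rangle=u_3|1\rangle+v_3|2\rangle$ and $|4\rangle=u_4|1\rangle+v_4|2\rangle$, so that
\[
|u_3|^2=y_2,\qquad|v_3|^2=x_1,\qquad|u_4|^2=x_2,\qquad|v_4|^2=y_1 .
\]
Put $\Delta=\langle34\rangle=u_3v_4-v_3u_4$ and $\Xi=u_3v_4\Delta^*$. Then $|\Delta|^2=\hat s$ and $2\,\mathrm{Re}\,\Xi=\hat s+y_1y_2-b$.

For equal helicities, $j_1=\langle3|\gamma|1]$ and $j_2=\langle4|\gamma|2]$. This gives
\[
j_1j_2=2\Delta,\qquad j_1q_2=u_3-\Delta v_4^*,\qquad j_2q_1=v_4-\Delta u_3^* .
\]
For opposite helicities, $j_2$ is replaced by its complex conjugate, and $j_1j_2=2u_3v_4^*$.

Let $\tau=(j_1q_2)(j_2q_1)/(j_1j_2)$. The contraction in Eq.~(\ref{amp}) is $(j_1j_2)(1+\delta_t)$, with $\delta_t=f_1+f_2(\tau-a/2)$. In the two cases,
\[
2\hat s\,\tau=\Xi+\hat s\,\Xi^*-\hat s(y_1+y_2),\qquad
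2y_1y_2\,\tau=(y_2-\Xi^*)(y_1-\Xi).
\]
The imaginary part of $\tau$ is odd in $\phi$ and integrates to zero. Using $1+\hat s=a+y_1+y_2$, the real parts are, respectively,
\[
2\hat s\Big(\mathrm{Re}\,\tau-\frac a2\Big)=\frac12(a+y_1+y_2)(W-2b),\qquad
2y_1y_2\Big(\mathrm{Re}\,\tau-\frac a2\Big)=\frac12(y_1+y_2)W .
\]

For equal helicities, the Fermi sign of the $u$-channel diagram is compensated by $\langle43\rangle=-\langle34\rangle$. The full amplitude is proportional to $2\Delta[\Phi_x(1+\delta_t)+\Phi_y(1+\delta_u)]$, where $\delta_u$ is $\delta_t$ with $3\leftrightarrow4$. We square it, include the factor $\frac12$ for identical particles, and use the $3\leftrightarrow4$ symmetry of $d\omega$. For opposite helicities the two diagrams lead to distinct final states. With the flux factor $1/2s$ this gives Eq.~(\ref{fourfold}).

Next, let $R=(\alpha-\beta z)^2+4r\gamma z$ with positive $\alpha,\beta,\gamma$, and put $\theta=\frac12(\sqrt R-\alpha+\beta z)$. Then
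\[
z=\frac{\theta(\theta+\alpha)}{r\gamma+\beta\theta},\qquad
\frac{dz}{\sqrt R}=\frac{d\theta}{r\gamma+\beta\theta}.
\]
With $\theta=\gamma x$ it follows that
\begin{equation}\label{euler}
\int_0^{z_1}\frac{dz}{(z+r)\sqrt R}=\int_0^{\theta(z_1)/\gamma}\frac{dx}{r^2+(\alpha+r\beta)x+\gamma x^2}.
\end{equation}
The function $R$ of Eq.~(\ref{y1int}) has this form both for $z=y_2$ and for $z=x_2$. In either case the upper limit lies on the boundary $t=t_+$. There the roots of $G$ coincide, so $\sqrt R=tD(y_1)$ and $\theta=-W/2=by_2/t$.

For $z=y_2$ we have $\alpha=K+r$, $\beta=1+r$ and $\gamma=b$, which gives $\ell_2$ in Eq.~(\ref{logs}).

For $z=x_2$, put $w=1-x_1-y_2$. The range is $0\le x_2\le t(w-\kappa)/w$, and $\alpha=w-\kappa+rt$, $\beta=1-x_1$, $\gamma=x_1y_2$. Therefore
\begin{equation}\label{J4start}
J_4=\int_{w\ge\kappa}\frac{dx_1dy_2}{D(x_1)D(y_2)}\int_0^{(w-\kappa)/w}
\frac{dx}{r^2+[w-\kappa+r(1+w)]\,x+x_1y_2\,x^2}.
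\end{equation}

\section*{Appendix B: The integrals $J_3$ and $J_4$}

Let $U(v)$ be linear in $v$ and nonzero on $[0,v_0]$. Let $v_0$ and the coefficients of $U$ depend on a parameter $X$. For $n=\pm1$ define $\Psi_n=\int_0^{v_0}\ln(1+nv)\,\partial_v\ln U\,dv$. Then
\begin{equation}\label{lemma}
d\Psi_n=\ln(1+nv_0)\,d\ln\frac{U(v_0)}{U(-n)}+\ln\frac{U(v_0)}{U(0)}\,d\ln\frac{U(-n)}{\partial_vU}.
\end{equation}
To see this, write $U\propto v-p$. Integration by parts and partial fractions give
\[
\frac{\partial\Psi_n}{\partial p}=-\frac{\ln(1+nv_0)}{v_0-p}+\frac{\ln(1-v_0/p)-\ln(1+nv_0)}{p+n}.
\]
Adding the variation of the upper limit yields Eq.~(\ref{lemma}). Its apparent singularities at zeros of $U(-n)$ or $\partial_vU$ are removable.

\paragraph{The integral $J_3$.}
We integrate over $y_1$ and $x_2$, and set $X=t$. This gives
\[
J_3=\frac1{1+r}\int_\kappa^1F(X)\,d\ln\Omega_0,\qquad
F=\int_\kappa^X\frac{dw}{X+r-w}\ln\Big(1+\frac{X(w-\kappa)}{rw}\Big).
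\]
Substitute $v=X(w-\kappa)/(rw)$, with upper limit $v_0=(X-\kappa)/r$. Then $X+r-w=U_2/U_1$, where
\[
U_1=X-rv,\qquad U_2=X(X+r-\kappa)-r(X+r)v .
\]
Thus $F=\Psi_+[U_1]-\Psi_+[U_2]$. At $v=v_0,\,0,\,-1$ the values are
\[
U_1=\kappa,\ X,\ X+r,\qquad U_2=r\kappa,\ X(X+r-\kappa),\ N_0 .
\]
Equation~(\ref{lemma}) gives
\[
dF=2\ln\frac{X+r-\kappa}{r}\,d\ln\frac{N_0}{X+r}+\ln\frac X\kappa\,d\ln\frac{N_0}{(X+r)^2}.
\]
Since $F(\kappa)=0$, one integration by parts gives the first line of Eq.~(\ref{closed}).

\paragraph{The integral $J_4$.}
The inner integral in Eq.~(\ref{J4start}) produces a square root. We remove it with the substitution
\begin{equation}
x_1=\frac{E(1-X)(1+Y)}{2N},\qquad y_2=\frac{E(1+X)(1-Y)}{2N},\qquad N=1+2r-z,
\end{equation}
where now $z=XY$. The sum $x_1+y_2=E(1-z)/N$ decreases with $z$, and $x_1-y_2=E(Y-X)/N$. So the region $0<X,Y\le1$, $z\ge\kappa$ is mapped one-to-one onto the integration triangle, with
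\[
dx_1dy_2=\frac{rE^2(X+Y)}{N^3}\,dXdY,\qquad
w-\kappa=\frac{2r(z-\kappa)}N,\qquad w=\frac{\kappa+(2r-\kappa)z}N .
\]
The denominator in Eq.~(\ref{J4start}) becomes $(r+\xi_+x)(r+\xi_-x)$, with $\xi_\pm=E(1\pm X)(1\pm Y)/(2N)$. The inner integral is therefore
\[
\frac{N}{rE(X+Y)}\ln\frac{rw+\xi_+(w-\kappa)}{rw+\xi_-(w-\kappa)} .
\]
The essential point is that both arguments factorize:
\begin{equation}
rw+\xi_\pm(w-\kappa)=\frac r{N^2}\big[EX\pm(z-\kappa)\big]\big[EY\pm(z-\kappa)\big].
\end{equation}
The remaining propagators are $D(x_1)=P_+/(2N)$ and $D(y_2)=P_-/(2N)$, with $P_\pm=C-AXY\pm E(Y-X)$. Using $X\leftrightarrow Y$ symmetry, we find
\[
J_4=8E\int_\kappa^1dX\int_{\kappa/X}^1\frac{dY}{P_+P_-}\ln\frac{1+v}{1-v},\qquad v=\frac{XY-\kappa}{EX}.
\]

Now $\partial_Y\ln(P_+/P_-)=2E(C-AX^2)/(P_+P_-)$ and $d\ln\Omega=2\sqrt{AC}\,dX/(C-AX^2)$. Hence
\[
J_4=\frac2{\sqrt{AC}}\int_\kappa^1\widetilde F(X)\,d\ln\Omega,\qquad
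\widetilde F=\int_0^{v_0}\ln\frac{1+v}{1-v}\;\partial_v\ln\frac{U_+}{U_-}\,dv .
\]
Here $v_0=(X-\kappa)/(EX)$. Using $C-A\kappa=E^2$, we have
\[
U_\pm(v)=\frac{XP_\pm}E=EX-AX^2v\pm(\kappa-X^2+EXv).
\]
The values needed in Eq.~(\ref{lemma}) are
\[
1\pm v_0=\frac{\alpha_\pm}{EX},\quad U_\pm(0)=\beta_\pm,\quad U_\pm(v_0)=\frac{XZ_\pm}E,\quad
U_\pm(\pm1)=V_\pm,\quad U_\pm(\mp1)=\pm V_0 .
\]
The slopes $\partial_vU_\pm$ cancel in $\Psi_+-\Psi_-$. Collecting terms,
\[
d\widetilde F=\ln\frac{\alpha_+}{\alpha_-}\,d\ln\frac{Z_+}{Z_-}
+\ln\frac{\alpha_+\beta_-}{X^2Z_-}\,d\ln\frac{V_-}{V_0}
+\ln\frac{X^2Z_+}{\alpha_-\beta_+}\,d\ln\frac{V_0}{V_+}.
\]
The three logarithms and $\widetilde F$ all vanish at $X=\kappa$. Integrating by parts and using Eq.~(\ref{split}) gives the second line of Eq.~(\ref{closed}).

\section*{Appendix C: The high-energy limit}

Let $L=\ln(1/r)\to\infty$ at fixed $\rho=\kappa/r>0$. Write $\hat s=x_1x_2+y_1y_2-W$. The $3\leftrightarrow4$ symmetry allows us to replace $\hat s$ by $2y_1y_2-W=y_1y_2+y_1+y_2-K$ in $I_{\rm ex}$. Thus
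\[
I_{\rm ex}=\int_{K\ge0}dx_1dx_2\,\Phi_x\,k,\qquad k=\ell_0+2(1-r)\ell_1-(K_r-2r^2)\ell_2 .
\]

\paragraph{Limit of the kernel.}
Put $\epsilon=\ln(1+r/K)$ and $\Lambda_+=(K_r+\Lambda)/2$. For $r\le1$,
\[
K_r-2r\le\Lambda\le K_r,\qquad K\le\Lambda_+\le K+3r,\qquad \eta\ge1-t_+\ge K,\qquad t_+\ge\kappa .
\]
Also $K=(1-t_+)(1-t_-)$ and $1+\eta b/K=1/(1-t_-)$. These relations imply
\[
1\le\frac{r^2+\eta\Lambda_+}{\eta K}\le e^{3\epsilon},\qquad
e^{-3\epsilon}\le(1-t_-)\Big(1+\frac{\eta b}{\Lambda_+}\Big)\le1 .
\]
By Eq.~(\ref{logs}), $\Lambda\ell_2=\ln[K^2/(r^2t_+)]+O(\epsilon)$. Moreover,
\[
\ell_1=\ln\frac\eta r+O(\epsilon L),\qquad
r\ell_2\le\frac r{K_r}\ln\Big(1+\frac{\eta K_r}{r^2}\Big)=O(\epsilon L).
\]
Since $r\ell_1=O(\epsilon L)$ as well, we obtain uniformly in $x_1,x_2$
\[
k=-2\ln t_+-2\ln(1-t_-)+O(\epsilon L).
\]

The error integrates to $O(rL^3)$. For $K\ge\frac18$ this follows from $\epsilon\le8r$. For $K<\frac18$ and $\kappa<\frac18$, one variable, say $x_1$, exceeds $\frac12$. Then $\int\epsilon\,dx_1=O(rL)/(1-x_2)$. The remaining integral over $x_2\le1-\kappa$ supplies one more power of $L$.

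\paragraph{The remaining integrals.}
Write $\zeta_3=\mathrm{Li}_3(1)$. We have $t_-\le\min(x_1,x_2)$, with equality as $\kappa\to0$. By dominated convergence, the term $-2\ln(1-t_-)$ contributes
\[
4\int_0^1\frac{dx}x\ln x\,\ln(1-x)=4\zeta_3 .
\]

Next put $m=\max(x_1,x_2)$ and split $\ln t_+=\ln m+\ln(t_+/m)$. The integral of $\Phi_x\ln m$ can be extended to the unit square, because $|\ln m|=O(\sqrt\kappa)$ where $K<0$. The term $-2\ln m$ then contributes
\[
2\int_0^{1/r}\frac{dx}x\ln^2(1+x)+o(1)=\frac23L^3+4\zeta_3+o(1).
\]

In the last piece we rescale $x_i=rz_i$ and $t_\pm=rT_\pm$. By monotone convergence it tends to $2\varphi(\rho)$, where
\[
\varphi(\rho)=-\int_0^\infty\!\!\int_0^\infty\frac{dz_1dz_2}{(1+z_1)(1+z_2)}\ln\frac{T_+}{\max(z_1,z_2)},\qquad\varphi(0)=0 .
\]
We have $\partial_\rho\ln T_+=1/(T_+-T_-)$. The substitution $z_1=\rho x(1+y)$, $z_2=\rho y(1+x)$ gives $T_+=\rho(1+x)(1+y)$ and $dz_1dz_2/(T_+-T_-)=\rho\,dxdy$. Integrating over $x$,
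\[
\varphi'(\rho)=-\int_0^\infty\frac{dy}{1+\rho y+\rho y^2}\ln\frac{(1+y)(1+\rho y)}y
=2\int_0^1\frac{\ln u\,du}{(1-u)^2+\rho u}.
\]
In the second step we mapped $\ln(1+\rho y)$ to $\ln(1+1/y)$ by $y\to1/(\rho y)$, and then set $u=y/(1+y)$.

Finally, $(1-u)^2+\rho u=(1-\zeta u)(1-u/\zeta)$ and $\int_0^1\ln u\,\ln(1-cu)\,du/u=\mathrm{Li}_3(c)$. Integration over $\rho$ gives
\[
\varphi=2\,\mathrm{Li}_3(\zeta)+2\,\mathrm{Li}_3(1/\zeta)-4\zeta_3 .
\]
The terms in $\zeta_3$ cancel in the sum of the three contributions, which proves Eq.~(\ref{high}).

\end{document}
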